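\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\FF}{{\mathbf{F}}}
\newcommand{\PP}{{\mathbf{P}}}
\newcommand{\RR}{{\mathbf{R}}}
\newcommand{\ZZ}{{\mathbf{Z}}}
\newcommand{\Xt}{{\widetilde{X}}}
\newcommand{\Yt}{{\widetilde{Y}}}
\newcommand{\Kb}{{\overline{K}}}
\newcommand{\calL}{{\mathcal{L}}}
\newcommand{\calM}{{\mathcal{M}}}

\begin{document}

\title[Curves with few Frobenius eigenvalues]
{Curves of large genus with few Frobenius eigenvalues are maximal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Curve, Jacobian, Frobenius eigenvalue, genus, maximal curve,
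Hermitian curve}
\subjclass[2020]{Primary 11G20; Secondary 14G10, 14G15, 14H25}

\begin{abstract}
Elkies, Howe and Ritzenthaler showed that a curve over $\FF_q$ whose
nonnegative Frobenius angles lie in a set of $s$ elements has genus at
most $23\,s^2q^{2s}\log q$. We replace this bound by $c\,q^{5s/3}$, with
$c$ an absolute constant, for all curves except those whose Frobenius
eigenvalues are exactly the roots of a binomial $x^n+q^{n/2}$. Together
with a recent theorem of Ma and Wang on maximal curves, this shows that
every curve exceeding the new bound becomes a quotient of the Hermitian
curve over~$\FF_{q^n}$. In that form the bound is best possible up to the
value of~$c$. For supersingular curves whose eigenvalues are not of this
binomial form we obtain the bound $c\,q^{3s/2}(s\log q)^6$, in which the
exponent $3/2$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}
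\label{S:intro}

The Frobenius eigenvalues of a curve over $\FF_q$ have the form
$\sqrt q\,e^{\pm i\theta}$ with $0\le\theta\le\pi$, and the numbers
$\theta$ that occur are its \emph{nonnegative Frobenius angles}. Work of
Tsfasman, Vl\u adu\c t and Serre (see~\cite{serre}) shows that confining
these angles to a finite set $S$ bounds the genus~$g$. Elkies, Howe and
Ritzenthaler~\cite[Thm.~1.1]{EHR} made this explicit: if $\#S=s$, then
\[
g\le 23\,s^2q^{2s}\log q.
\]
Their theorem contains a second bound, which depends on the position of
the angles and is always at least $q^{2s-3}/2$. They also observed that
no bound valid for all $S$ can be much smaller. Indeed, put
\[
S_n=\{\pi/n,\ 3\pi/n,\ 5\pi/n,\ \ldots\}\cap[0,\pi].
\]
A curve has its nonnegative angles in $S_n$ exactly when it is
\emph{maximal} over $\FF_{q^n}$, that is, when it attains the Weil upper
bound there. If $Q=q^{n/2}$ is an integer, the Hermitian curve
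$H_Q\colon x^{Q+1}+y^{Q+1}+z^{Q+1}=0$ is such a curve, and for $n=2s$ its
genus is $(q^{2s}-q^s)/2$.

We show that maximal curves are the only obstacle to lowering the
exponent.

\begin{theorem}
\label{T:main}
There is an absolute constant $c$ with the following property. Let $C$
be a curve of genus $g$ over $\FF_q$ with exactly $n$ distinct Frobenius
eigenvalues. If
\[
g>c\,q^{5n/6},
\]
then these eigenvalues are the roots of $x^n+q^{n/2}$. In particular,
$q^n$ is a square and $C$ is maximal over~$\FF_{q^n}$.
\end{theorem}

In terms of a prescribed set of angles, the theorem reads as follows.

\begin{corollary}
\label{C:angles}
Let $S\subset[0,\pi]$ have $s$ elements. Let $m$ be the largest positive
integer such that $S_m\subseteq S$ and $q^m$ is a square, or $0$ if there
is none. If the nonnegative Frobenius angles of a curve of genus $g$ over
$\FF_q$ lie in $S$, then
\[
g\le\max\left(c\,q^{5s/3},\ \frac{q^m-q^{m/2}}{2}\right).
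\]
The second of these two numbers is the genus of such a curve.
\end{corollary}

So for every $S$ we either save a power of $q^s$ or find the largest
genus exactly. There is also a version for isogeny factors, to be
compared with \cite[Cor.~1.4]{EHR}.

\begin{corollary}
\label{C:varieties}
Let $A$ be an abelian variety of dimension $s$ over $\FF_q$, and let $C$
be a curve over $\FF_q$ whose Jacobian is an isogeny factor of a power
of~$A$. If $C$ is not supersingular, its genus is at most $c\,q^{5s/3}$.
\end{corollary}

Ma and Wang~\cite[Thm.~A(ii)]{MW} have recently proved that for
$Q\ge125$, every maximal curve over $\FF_{Q^2}$ of genus greater than
$(Q^{5/3}-2Q+Q^{2/3})/2$ is a Galois quotient of~$H_Q$.
Theorem~\ref{T:main} removes the hypothesis of maximality, at the cost of
a constant factor. The next corollary is the only result here that
depends on their preprint.

\begin{corollary}
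\label{C:Hermitian}
Let $C$ be a curve over $\FF_q$ with at most $s$ nonnegative Frobenius
angles and with genus greater than $c\,q^{5s/3}$. Then $C$ is a Galois
quotient of $H_{q^{n/2}}$ over $\FF_{q^n}$, where $n\le 2s$ is the number
of its distinct Frobenius eigenvalues.
\end{corollary}

For every $q$ this is best possible up to the value of $c$; see
Remark~\ref{R:GK}. On the way to Theorem~\ref{T:main} we prove a weaker
conclusion in a wider range.

\begin{theorem}
\label{T:shape}
There is an absolute constant $c'$ with the following property. Let $C$
be a curve of genus $g$ over $\FF_q$, let $h=\sum_{i=0}^n a_ix^i$ be the
monic polynomial whose roots are its distinct Frobenius eigenvalues, and
put $Q=q^{n/2}$. If $g>c'\,Q^{3/2}(\log Q)^6$, then $a_0=Q$ and
\[
0\le a_i\le 3Q^2/g\qquad\text{for } 0<i<n.
\]
\end{theorem}

\begin{corollary}
\label{C:ss}
The conclusion of Theorem~\textup{\ref{T:main}} holds for every
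supersingular curve over $\FF_q$ with at most $s$ nonnegative Frobenius
angles and with genus greater than $c'q^{3s/2}(s\log q)^6$.
\end{corollary}

The Suzuki curves show that the exponent $3/2$ cannot be lowered
(Remark~\ref{R:Suzuki}). We have not been able to decide whether
Corollary~\ref{C:ss} holds without the word `supersingular', and we have
not computed $c$ or~$c'$.

The bounds of~\cite{EHR}, like the earlier ones of Duursma and
Enjalbert~\cite{DE}, rest on the nonnegativity of point counts. This
cannot give Theorem~\ref{T:main} (Remark~\ref{R:LP}), and our proof is
geometric. In Section~\ref{S:surface} we embed $C$ with degree about $Q$
and place it on a surface of degree about $Q^2/g$. In
Section~\ref{S:shape} we extend functions from $C$ to this surface and
deduce Theorem~\ref{T:shape}. In Section~\ref{S:main} a comparison of
heights shows that the middle coefficients of $h$ vanish.

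Several ingredients have a history. The linear series attached to $h$ was
studied by Fuhrmann and Torres~\cite{FT}. For maximal curves, its very
ampleness and the description of the dual curve are due to Korchm\'aros
and Torres~\cite{KT}. That a curve of large genus lies on a surface of
small degree goes back to Halphen. For maximal curves, Ma and
Wang~\cite[\S\S9--10]{MW} lift such a surface from $\PP^3$ to the
original embedding, and use heights to recover special hyperplane
sections from their tangent directions. Our Lemma~\ref{L:surface} and
part~2 of the proof of Theorem~\ref{T:main} are counterparts of those two
steps. Part~3 of the proof of Theorem~\ref{T:shape} uses the idea behind
the resultant method of Serre and of Howe and Lauter~\cite{HL}.

\subsubsection*{Conventions and notation.}
The curve $C$ is smooth, projective and geometrically connected, of genus
$g>0$, with Jacobian $J$, and $p$ is the characteristic. We write $F$ for
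the $q$-power Frobenius morphism of $C$ and of $J$, also after extension
of the base field. The symbols $h$, $a_i$, $n$, $Q$ are as in
Theorem~\ref{T:shape}. Thus $Q=|h(0)|$ is an integer and
$n\le2\log_2Q$. Since Frobenius is semisimple, $h(F)=0$ on~$J$. If
$\sum_{i=0}^j m_ix^i\in\ZZ[x]$ is a monic factor of $h$ with $m_0>0$,
then its roots are permuted by $\alpha\mapsto q/\alpha$, so
\begin{equation}
\label{EQ:FE}
m_{j-i}=q^{i-j/2}m_i.
\end{equation}
We write $\|w\|$ for the sum of the absolute values of the coefficients
of a polynomial~$w$. Implied constants are absolute. A quantity is $o(1)$
if it can be made arbitrarily small, uniformly in $q$ and $C$, by
enlarging the constant in the theorem being proved.

\section{A surface containing the curve}
\label{S:surface}

The relation $h(F)=0$ gives functions on $C$ of degree $\|h\|$. For small
$q$ this may be far larger than $Q$, so we first pass to a multiple of
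$h$, by a classical use of the pigeonhole principle.

\begin{lemma}
\label{L:short}
There are an integer $N=O((\log Q)^2)$ and a polynomial $u\in\ZZ[x]$ with
$u(0)=\pm1$ such that $w=uh$ satisfies $\deg w<N$ and $\|w\|\le2NQ$.
\end{lemma}

\begin{proof}
Let $N$ be the least positive integer with $2^N>(5QN)^n$. Give the
$n$-dimensional space $\RR[x]/(h)$ the norm $\max|v(\alpha)|$, the
maximum being over the roots of~$h$. Distinct elements of $\ZZ[x]/(h)$
are at distance at least~$1$. The $(2Q)^N$ integer polynomials of degree
less than $N$ with coefficients in $[0,2Q)$ have norm at most
$\rho=2QNq^{N/2}$, so they represent at most
$(2\rho+1)^n\le(5QN)^nQ^N$ classes. Hence two of them are congruent
modulo~$h$. Let $w$ be their difference, divided by the largest possible
power of~$x$. Then $w(0)$ is a nonzero multiple of $Q$ of absolute value
less than~$2Q$.
\end{proof}

In the rest of this section $k$ is an algebraically closed field
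containing~$\FF_q$.

\begin{lemma}
\label{L:embed}
Let $w=uh$ with $u\in\ZZ[x]$ and $u(0)=\pm1$. For $P,P'\in C(k)$ let
$f_{P,P'}$ be a function with divisor $w(F)(P-P')$. Given distinct
$R,R'\in C(k)$, the function $f_{P,P'}$ for general $P,P'$ has degree
$\|w\|$, separates $R$ from $R'$, and is unramified at~$R$. Consequently
three such functions embed $C$ in $(\PP^1)^3$.
\end{lemma}

\begin{proof}
The degree is clear. Write $w=\sum w_ix^i$ and let
$\Gamma_i\subset C\times C$ be the graph of~$F^i$. Since $w(F)=0$ on $J$,
there is a function $B$ on $C\times C$ with divisor
$\sum w_i\Gamma_i-D_1\times C-C\times D_2$, and we may assume that $D_2$
avoids $R$ and~$R'$. For general $P,P'$ we can take
$f_{P,P'}=B(P,\cdot)/B(P',\cdot)$.

The function $P\mapsto B(P,R)/B(P,R')$ has divisor $w(qF^{-1})(R-R')$,
where $F$ is viewed as a permutation of $C(k)$. If $\zeta$ is a root of
unity then $w(q\zeta)\ne0$, because the roots of $h$ have modulus
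$\sqrt q$ and the reciprocals of the roots of $u$ are algebraic integers.
So $w(qF^{-1})$ is injective on divisors, and our function is
nonconstant. Thus a general $f_{P,P'}$ separates $R$ from~$R'$.

The polynomial $w$ is primitive; let $l$ be the largest index with
$p\nmid w_l$. Let $t$ be a local parameter at~$R$. Near $(F^{-l}R,R)$,
the function $B$ is the product of a unit, a function of $P$, and the
factors $(t-t(F^iP))^{w_i}$ for those $i$ with $F^{i-l}R=R$. Hence
$P\mapsto(\partial_tB/B)(P,R)$ has a pole of order $q^l$ at $F^{-l}R$. It
is therefore nonconstant, so a general $f_{P,P'}$ is unramified at~$R$.

Finally, choose $f_1$ separable. Choose $f_2$ unramified at the
ramification points of $f_1$ and separating one pair of points on each
nondiagonal component of $\{f_1(R)=f_1(R')\}$. Choose $f_3$ to separate
the finitely many pairs that remain.
\end{proof}

We will use two standard facts about surfaces. For an irreducible surface
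$Y$, let $\Yt$ denote the minimal resolution of its normalization.
Suppose $Y$ lies in a smooth projective threefold~$W$. By adjunction and
the negativity lemma, the pullback of $K_W+Y$ is $K_{\Yt}$ plus an
effective divisor lying over the singular locus of~$Y$. So
\begin{equation}
\label{EQ:adj}
K_{\Yt}\cdot\Gamma\le(K_W+Y)\cdot\Gamma
\end{equation}
for each irreducible curve $\Gamma\subset\Yt$ not lying over that locus.
Next, if $E_1,E_2,E$ are nef classes on a smooth projective surface and
$E^2>0$, then
\begin{equation}
\label{EQ:Hodge}
(E_1\cdot E_2)\,E^2\le2\,(E_1\cdot E)(E_2\cdot E).
\end{equation}
To see this, apply the Hodge index theorem to $E_1+tE_2$ and $E$, and
optimize over $t>0$.

\begin{lemma}
\label{L:surface}
Let $C\subset\PP^M_k$ be a smooth curve of degree $d$ and genus
$g\ge8d^{3/2}$. Then $C$ lies on exactly one irreducible surface $X$ of
degree $e<\sqrt d$. This surface is smooth at the generic point of $C$,
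and $e\le d^2/g$. Identifying $C$ with its strict transform on $\Xt$, we
have
\[
K_{\Xt}\cdot C\le(e-4)d
\qquad\text{and}\qquad
g\le 2g-2-(e-4)d\le C^2\le d^2/e.
\]
\end{lemma}

\begin{proof}
Uniqueness follows from B\'ezout's theorem. If $M=2$ take $X=\PP^2$.
Otherwise let $\ell_j=\sum_i\lambda_{ji}x_i$ for $0\le j\le3$, where the
$\lambda_{ji}$ are indeterminates, and work over an algebraic closure
$k'$ of $k(\lambda)$. The projection $\ell=(\ell_0:\cdots:\ell_3)$ embeds
$C$ in~$\PP^3$. Castelnuovo's bound, which holds in every
characteristic~\cite{rathmann}, implies that a curve of degree $\delta$
spanning $\PP^r$, with $r\ge2$, has genus at most $\delta^2/r$. So the
forms of degree $t$ cut out on $C$ a series of dimension at most
$t^2d^2/g$. For $t=\lceil6d^2/g\rceil$ this is less than
$\binom{t+3}{3}-1$, so a nonzero form of degree $t\le7d^2/g<\sqrt d$
vanishes on $\ell(C)$.

Let $G(y_0,\ldots,y_3)$ be such a form of least degree $e$, and let $Y$
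be the surface it defines. Then $G$ is irreducible, and unique up to a
scalar by B\'ezout's theorem, so we may take its coefficients in
$k[\lambda]$. Some partial derivative, say
$G_3=\partial G/\partial y_3$, is nonzero, and by minimality it does not
vanish on $\ell(C)$. Differentiating the identity $G(\ell(x))=0$ on $C$
with respect to $\lambda_{3i}$ gives
\[
x_i\,G_3(\ell(x))=-\frac{\partial G}{\partial\lambda_{3i}}(\ell(x))
\qquad\text{on } C.
\]
So the forms $\partial G/\partial\lambda_{3i}$, of degree $e$, define a
rational map $\iota\colon Y\dashrightarrow\PP^M$ that inverts $\ell$
on~$C$. Each form
$y_jG_3+\sum_i\lambda_{ji}\,\partial G/\partial\lambda_{3i}$ has degree
$e$ and vanishes on $\ell(C)$, so it is a multiple of~$G$. Hence
$\ell\circ\iota$ is the identity of~$Y$. Let $X$ be the closure of the
image of~$\iota$. Near the generic point of $C$ it is isomorphic to $Y$,
and therefore smooth.

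On $\Yt$ we have $K_{\Yt}\cdot C\le(e-4)d$ by~\eqref{EQ:adj}, so
$C^2\ge2g-2-(e-4)d$. Resolve $\iota$ by blowing up base points. At most
$ed$ of the centers lie on $C$, because each of those lowers the degree
on $C$ of the moving part of the linear system. On the resulting surface
$C^2\ge2g-2ed\ge g$, and the Hodge index theorem gives
$\deg X\le d^2/g<\sqrt d$. By uniqueness $X$ is stable under
$\Aut(k'/k)$, so it is defined over~$k$. The generic projection $\ell$
then has its center away from $X$, so $X\to Y$ is finite and birational.
Thus $\deg X=e$ and $\Xt=\Yt$. The bound $C^2\le d^2/e$ is again the
Hodge index theorem.
\end{proof}

The next two lemmas keep the hypotheses and notation of
Lemma~\ref{L:surface}. We write $H$ for the hyperplane class.

\begin{lemma}
\label{L:Pic}
Let $A\subseteq J$ be an abelian subvariety of dimension $r>0$ contained
in the image of $\Pic^0(\Xt)$. Then the restriction to $A$ of the
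canonical polarization of $J$ has degree at least $(g/2d)^{2r}$.
\end{lemma}

\begin{proof}
Let $\Lambda\to\Xt$ be the normalization of a general hyperplane section.

We first show that $\Pic^0(\Xt)_{\mathrm{red}}\to J$ is a closed
immersion. If not, its kernel has a subgroup scheme of prime order. This
gives a nontrivial torsor over $\Xt$, under the Cartier dual group, which
is trivial over $C$; see~\cite[III.4]{milne}. If the dual group is
\'etale, we obtain a connected smooth surface containing disjoint curves
of positive self-intersection, contrary to the Hodge index theorem.
Otherwise it is $\mu_p$ or~$\alpha_p$. Classes of torsors under these
groups embed functorially in the regular $1$-forms
\cite[Prop.~III.4.14]{milne}, so there is a regular $1$-form $\omega\ne0$
on $\Xt$ whose pullback to $C$ is zero. The conormal bundle of $C$ has
negative degree, so $\omega$ is a section of $\Omega^1_{\Xt}(-C)$. Its
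pullback to $\Lambda$ is nonzero, since hyperplane sections pass through
a general point in every direction, and has at least $d$ zeros. This is
impossible, because $2g(\Lambda)-2<e^2<d$.

So we may regard $A$ as a subvariety of $\Pic^0(\Xt)$. Dually there is a
morphism $\alpha\colon\Xt\to A^\vee$ whose image generates~$A^\vee$. For
$\Gamma=C$ or $\Lambda$, let $\theta_\Gamma\colon A\to A^\vee$ be the
pullback of the canonical polarization of $\Jac\Gamma$. No nonconstant
morphism from $\Xt$ to an abelian variety contracts $\Lambda$, by the
Hodge index theorem. Hence $\Lambda$ generates $A^\vee$, and
$\theta_\Lambda$ is a polarization. Choose an ample bundle $\calM$ on
$A^\vee$ with $\phi_\calM=b\,\theta_C^{-1}$ for some integer $b>0$.
Weil's trace formula gives
\[
\Tr(\phi_\calM\theta_\Gamma)=2\,\alpha^*\calM\cdot\Gamma.
\]
Thus $\alpha^*\calM\cdot C=rb$, and \eqref{EQ:Hodge} with $E=C$ gives
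$\alpha^*\calM\cdot H\le2rbd/g$. So the $2r$ eigenvalues of
$\theta_C^{-1}\theta_\Lambda$, which are positive real numbers, have mean
at most $2d/g$. Their product is
$\deg\theta_\Lambda/\deg\theta_C\ge1/\deg\theta_C$, and the lemma follows
from the inequality of the arithmetic and geometric means.
\end{proof}

Let $\Kb$ be an algebraically closed extension of~$k$. We call the points
of $C(\Kb)\setminus C(k)$ \emph{moving points}; the surface $X$ is smooth
at all of them. For an irreducible curve $T\subset X_{\Kb}$ of degree
less than $\sqrt d$, let $m_z(T)$ be the intersection multiplicity of $T$
and $C$ at the moving point $z$, and put
\[
Z_T=\sum_z m_z(T)\,z,\qquad |T|=\deg Z_T.
\]
We say that $T$ is \emph{$N$-concentrated at $z$} if $0<|T|<g/(4N)$ and
$m_z(T)\ge|T|/(2N)$.

\begin{lemma}
\label{L:contact}
Two distinct such curves $T$, $T'$ satisfy
\[
\sum_z\min\bigl(m_z(T),m_z(T')\bigr)\le2\,|T|\,|T'|/g.
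\]
In particular, at most one curve is $N$-concentrated at a given moving
point.
\end{lemma}

\begin{proof}
We may assume that $|T|,|T'|>0$. Some form of degree $\deg T$ vanishes on
$T$ and not on $C$, so on $\Xt$ we have $T\cdot C\le d^{3/2}$, and
likewise for~$T'$. Blow up $k$-points of $C$ until the strict transforms
of $T$ and $T'$ meet $C$ only in moving points. This takes at most
$2d^{3/2}$ steps. We obtain a surface over $k$ on which
$C^2\ge2g-3d^{3/2}\ge g$, $T\cdot C=|T|$ and $T'\cdot C=|T'|$. The curve
$T$ is not defined over $k$, so it has a conjugate under $\Aut(\Kb/k)$
different from itself. That conjugate is numerically equivalent to $T$,
so $T$ is nef, and so is~$T'$. The sum in the lemma is at most
$T\cdot T'$, and \eqref{EQ:Hodge} gives the bound. If both curves were
$N$-concentrated at $z$, the bound would give
$\max(|T|,|T'|)\ge g/(4N)$.
\end{proof}

\section{Proof of Theorem~\ref{T:shape}}
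\label{S:shape}

In this section and the next, $K$ is the function field $k(C)$ for a
suitable $k$, with algebraic closure $\Kb$, and $P\in C(K)$ is the
generic point. We extend $F^*\colon K\to K$ to an automorphism $\sigma$
of $\Kb$ over $k$, so that $\sigma^iP=F^iP$. A point of projective space
over $\Kb$ is a morphism from a finite cover $C_1$ of~$C$. Its
\emph{height}, written $\hgt$, is the degree of the pullback of
$\mathcal O(1)$ divided by the degree of the cover. Since $\sigma$
multiplies heights by $q$, its powers act freely on the moving points. So
the divisors supported on moving points form a free
$\ZZ[\sigma^{\pm1}]$-module, with a basis containing~$P$.

Assume that $g>c'Q^{3/2}(\log Q)^6$. Take $w=uh$ and $N$ from
Lemma~\ref{L:short}, and put $D=\|w\|$ and $d_*=D(4+\log_2D)$. Then
$D=O(Q(\log Q)^2)$ and $d_*=O(Q(\log Q)^3)$, so
\begin{equation}
\label{EQ:small}
Nd_*^3=o(g^2).
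\end{equation}
In particular Lemma~\ref{L:surface} applies to every embedding of $C$ of
degree $d\le d_*$. Since $g\le d^2$, any such $d$ is at least~$64$.

\begin{proof}[Proof of Theorem~\textup{\ref{T:shape}}, part
\textup{1:} extending functions]
Work over an algebraically closed field $\Omega$ of infinite
transcendence degree over~$\FF_q$. By Lemma~\ref{L:embed}, three
functions $f_1,f_2,f_3$ of degree $D$ embed $C$ in $(\PP^1)^3$. Consider
any list $f_1,\ldots,f_M$ of functions of degree $D$ that begins with
these, where $M\le4+\log_2D$. It embeds $C$ with degree $MD$ in the Segre
variety $(\PP^1)^M$. Let $X_M$ be the surface given by
Lemma~\ref{L:surface}. Every quadric containing $C$ contains $X_M$, by
B\'ezout's theorem, so $X_M\subset(\PP^1)^M$.

The image of $X_{M+1}$ in $(\PP^1)^M$ contains $C$ and has degree at most
\[
\deg X_{M+1}\le\tfrac18\sqrt{(M+1)D}<\sqrt{MD}.
\]
It is therefore a surface, and equals~$X_M$. The degree of the resulting
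map $X_M\to X_3$ is at most $\deg X_M\le D$. Now lengthen the list for as
long as this can be done with $X_{M+1}\to X_M$ not birational. The
process stops with $M\le3+\log_2D$. Put $X=X_M$ and $d=MD$. Choose an
algebraically closed $k\subset\Omega$ of finite transcendence degree over
which $f_1,\ldots,f_M$ are defined, and embed $\Kb$ in~$\Omega$.

Let $f=f_{P,P'}$, where $P$ is the generic point and $P'\in C(k)$ is
general. The surface $X_{M+1}$ obtained by appending $f$ is defined over
$\Kb$ and is birational to~$X$. So it is the graph of a rational function
$\tilde f$ on $X_{\Kb}$. This function restricts to $f$, because $X$ is
smooth at the generic point of~$C$. Its divisors of zeros and of poles
each have degree at most $\deg X_{M+1}$, which is less than $\sqrt d$ and
at most $d_*^2/g$. Let $T$ run over their components with $|T|>0$, and
let $n_T$ be the order of $\tilde f$ along~$T$. Taking orders at the
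moving points, and using $|T|\le d\deg T$ and \eqref{EQ:small}, we find
\begin{equation}
\label{EQ:div}
\sum_Tn_TZ_T=w(\sigma)P,
\qquad
\sum_T|n_T|\,|T|\le 2d_*^3/g=o(g/N).
\end{equation}
This completes the first part.
\end{proof}

\begin{proof}[Part \textup{2:} a factor of $h$ with nonnegative
coefficients]
Fix one of the curves $T$ in~\eqref{EQ:div}. At a moving point $z$ other
than $P,\sigma P,\ldots,\sigma^{N-1}P$, its contribution is cancelled by
those of the other curves. Hence
\[
m_z(T)\le\sum_{T'\ne T}|n_{T'}|\min\bigl(m_z(T),m_z(T')\bigr).
\]
By Lemma~\ref{L:contact} and~\eqref{EQ:div}, the sum of the right side
over these $z$ is $o(|T|)$. So $T$ is $N$-concentrated at some
$\sigma^iP$ with $0\le i<N$. It follows that $T=\sigma^iT_0$, where $T_0$
is the unique curve that is $N$-concentrated at~$P$. Therefore
$w(\sigma)P=v(\sigma)Z_{T_0}$ for some $v\in\ZZ[x]$. By freeness,
\[
Z_{T_0}=h_0(\sigma)P\qquad\text{and}\qquad w=vh_0,
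\]
where $h_0=\sum m_ix^i$ is a Laurent polynomial with nonnegative integer
coefficients and at most $N$ terms.

Put $t=|T_0|=h_0(1)$. For $i\ne0$ the curves $T_0$ and $\sigma^iT_0$ are
distinct, and their multiplicities at $\sigma^iP$ are $m_i$ and~$m_0$. We
have $m_0\ge t/(2N)$ and $2t^2/g=o(t/N)$, so Lemma~\ref{L:contact} gives
\begin{equation}
\label{EQ:mi}
m_i\le2t^2/g\quad(i\ne0),\qquad
\sum_{i\ne0}m_i=o(t),\qquad m_0=(1-o(1))\,t.
\end{equation}
In particular $D=\|vh_0\|\ge\|v\|\,t/2$. If the lowest term of $h_0$ were
not $m_0$, then comparing lowest terms in $w=vh_0$ would give
\[
Q\le\|v\|\cdot2t^2/g\le8D^2/g=o(Q).
\]
So $h_0$ is a polynomial, and by~\eqref{EQ:mi} it has no root in the
closed unit disc. Every nonconstant factor of $u$ in $\ZZ[x]$ has a root
there, since $u(0)=\pm1$. Hence $h_0$ is coprime to~$u$. As $w$ is
primitive, $h_0$ is a monic factor of~$h$. If $j$ is its degree, then
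$m_0=q^{j/2}\le Q$.
\end{proof}

\begin{proof}[Part \textup{3:} $h_0=h$]
Suppose that $j<n$. Then $A=h_0(F)J$ has dimension $r>0$. The curve $T_0$
spreads out to a divisor on $C_1\times\Xt$ for some finite cover $C_1$
of~$C$. The restriction of this divisor to $C_1\times C$ is the pullback
of $\sum m_i\Gamma_i$ plus fibers of the two projections. So $A$ lies in
the image of $\Pic^0(\Xt)$.

Let $A_0$ be the kernel of $J\cong J^\vee\to A^\vee$. It is an abelian
subvariety, isogenous over $\FF_q$ to $J/A$, so it is killed by
$h_0(F)$. The group scheme $A\cap A_0$ is the kernel of the polarization
induced on~$A$. By Lemma~\ref{L:Pic} its order is at least $(g/2d)^{2r}$.

Put $h_1=h_0$ if $j$ is even. If $j$ is odd, then $q$ is a square and
$h_0(-\sqrt q)=0$, and we put $h_1=(x+\sqrt q)h_0$. In both cases $h_1$
has even degree $2l\le n$, and by~\eqref{EQ:FE} the Laurent polynomial
$x^{-l}h_1(x)$ is an integer polynomial in $x+q/x$. It therefore defines
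an endomorphism $\pi$ of~$J$. This endomorphism vanishes on $A_0$, and it
restricts to an isogeny of $A$ because $h$ is squarefree. For
$|\alpha|=\sqrt q$, equations \eqref{EQ:FE} and~\eqref{EQ:mi} give
\[
|h_0(\alpha)|\le q^{j/4}\sum_i\sqrt{m_im_{j-i}}
\le q^{j/4}\bigl(2\sqrt{m_0}+3n\,m_0^2/g\bigr)\le3q^{j/2}.
\]
So the eigenvalues of $\pi$ have modulus at most $6q^{l/2}\le6\sqrt Q$.
Since $\pi$ kills $A\cap A_0$, we get
\[
(g/2d)^{2r}\le\deg(\pi|_A)\le(6\sqrt Q)^{2r}.
\]
Thus $g=O(Q^{3/2}(\log Q)^3)$, which is false when $c'$ is large. Hence
$h=h_0$ and $m_0=Q$, and the theorem follows from~\eqref{EQ:mi}.
\end{proof}

\section{Proof of Theorem~\ref{T:main} and the corollaries}
\label{S:main}

The height of a polynomial over $\Kb$, or of a pair of polynomials, means
the height of the vector of all the coefficients. By Gauss's lemma it is
additive on products. The height of $y\in\Kb$ is that of $(1:y)$. We need
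a form of N\'eron's quasi-equivalence of heights with explicit dependence
on the degrees. Over number fields such a result was proved by
Habegger~\cite{habegger}.

\begin{lemma}
\label{L:heights}
Let $R\in\Kb[U,U']$ be irreducible, of height $\tau$, of degree $a\ge1$
in $U$ and of degree $b\ge1$ in~$U'$. If $R(y,y')=0$, then
\[
\hgt y\ge\frac ba\left(\hgt y'-3\sqrt{a\tau\hgt y'}\right).
\]
\end{lemma}

\begin{proof}
Put $t=\hgt y$ and $t'=\hgt y'$. We may assume that $t'>9a\tau$ and
$at\le bt'$. The resultant with respect to $U$ of $R$ and a nonzero
partial derivative of $R$ is nonzero and has height at most $2a\tau$. So
it does not vanish at $y'$, and $(y,y')$ is a smooth point of $R=0$.

Choose a cover $C_1$ of $C$ over which everything is defined. The
inequality is homogeneous, so we may compute heights on $C_1$ without
normalizing. The equation $R=0$ defines a surface
$Y\subset\PP^1\times\PP^1\times C_1$ of class $aE+bE'+\tau\Phi$, where
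$E,E',\Phi$ are the fibers of the three projections. On $\Yt$ we have
$E\cdot\Phi=b$, $E'\cdot\Phi=a$ and $E\cdot E'=\tau$. The point $(y,y')$
gives a section $\Gamma$, and \eqref{EQ:adj} shows that
$-\Gamma^2\le(a-2)t+(b-2)t'+\tau$. The classes $E_1=aE-bE'$ and
$E_2=\Gamma-E'/a$ are orthogonal to $\Phi$, and
\[
-E_1^2=2ab\tau,\qquad -E_2^2\le at+bt'+\tau\le3bt',\qquad
-E_1\cdot E_2=bt'-at+\tau.
\]
The intersection form is negative semidefinite on $\Phi^\perp$, so
$(bt'-at)^2\le6ab^2\tau t'$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:main}}, part
\textup{1:} the dual curve]
Assume that $g>c\,Q^{5/3}$, and take $k=\overline{\FF}_q$. For large $c$,
Theorem~\ref{T:shape} applies. Put $\Delta=3Q^2/g$ and $d=h(1)$, so that
$Q<d\le Q+1+n\Delta$.

The divisor $\sum a_i\Gamma_i$ is effective and acts as zero on~$J$. So
it is the divisor of a section
$B\in H^0(C,\calL')\otimes H^0(C,\calL)$, where $\deg\calL=d$. Let $V$ be
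the span of the sections $B(R,\cdot)$ for $R\in C(k)$; their divisors are
the $h(F)R$. By Lemma~\ref{L:embed} with $w=h$, the system $V$ embeds $C$
with degree $d$ in a projective space~$\PP$. Thus $g\le d^2=O(Q^2)$, and
$Q$ is large when $c$ is. We record that
\begin{equation}
\label{EQ:sizes}
\Delta^3=o(Q),\qquad \Delta^2d=o(g),\qquad
(d-Q)\,d=o(g),\qquad (d-Q)\,\Delta=o(d),
\end{equation}
and that $d=(1+o(1))Q$. Let $X\subset\PP$ be the surface of
Lemma~\ref{L:surface}, of degree $e\le d^2/g\le\Delta$. Put
$\kappa=2g-2+2d$. The same lemma gives
\begin{equation}
\label{EQ:kappa}
e\kappa\le d^2+e^2d\le Qd+o(g).
\end{equation}

Let $\beta\colon C\to\PP^\vee$ send $R$ to the hyperplane cutting out
$h(F)R$. It is defined by the span of the sections $B(\cdot,R)$. By
\eqref{EQ:FE}, the divisor of $B(\cdot,R)$ is
\[
\sum a_iq^iF^{-i}R=Q\cdot h(F)F^{-n}R.
\]
So that span consists of the $Q$-th powers of the elements of $V$, and in
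suitable coordinates $\beta$ is the $Q$-power map. Hence $C'=\beta(C)$ is
a smooth curve of degree $d$ and genus $g$, and the surface $X'$ attached
to it by Lemma~\ref{L:surface} has degree~$e$.

The generic point $P$ defines a hyperplane $H_P\subset\PP^\vee$ of
height~$d$. It cuts out on $C'$ the divisor $\sum a_iz_i$, where
\[
z_i=\beta(\sigma^{i-n}P),\qquad \hgt z_i=q^{i-n/2}d.
\]
Apply Lemma~\ref{L:contact} to $C'\subset X'$. Each component $T$ of
$X'\cap H_P$ with $|T|>0$ is $(n+1)$-concentrated at some~$z_i$. So these
components are translates of one another by powers of $\sigma$, and they
share one value of $|T|$, which is at least $d/e$. Since $d-Q=o(d/e)$,
they are all $(n+1)$-concentrated at~$z_0$. So there is only one such
component $T$, and it has multiplicity one because $a_n=1$. Thus
\[
Z_T=\sum a_iz_i,\qquad \deg T\le e.
\]

The following estimates hold for~$T$.
\begin{enumerate}
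\item[(i)] If a linear form of height at most $\Delta d$ does not vanish
on $T$, then its zeros on $T$ have height at most $2\Delta^2d$.
\item[(ii)] Suppose two maps $T\dashrightarrow\PP^1$, not both constant,
are each given by a pair of linear forms of height at most $\Delta d$.
Then the equation of the image of $T$ in $\PP^1\times\PP^1$ has height at
most $3\Delta^2d$.
\item[(iii)] The equation of the image of $T$ under a general projection
to $\PP^2$ defined over $k$ has height at most~$ed$.
\end{enumerate}
To prove them, take the closure of $T$ in $X'\times C_1$ for a large
enough cover $C_1$ of~$C$. Let $\Phi$ be the pullback of a point of $C$,
and divide intersection numbers by the degree of the cover. The closure
is a component of a divisor of class $H+d\Phi$, so on it $H^2\le ed$ and
$H\cdot\Phi\le e$. The height in (iii) is $H^2$. The height in (i) is at
most $H\cdot(H+\Delta d\,\Phi)$. The height in (ii) is at most the
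intersection number of the fibers of the two maps on a resolution. These
fibers are nef, and each is contained in an effective divisor of class
$H+\Delta d\,\Phi$ (up to a nonnegative multiple of $\Phi$), so that
number is at most $(H+\Delta d\,\Phi)^2$.
\end{proof}

\begin{proof}[Part \textup{2:} the tangent direction parametrizes $T$]
Choose general coordinates on $\PP$, and let
$\mathbf x=(1,\xi,\eta,\ldots)$ be the vector of affine coordinates. Then
$\xi,\eta$ are local coordinates on $X$ at~$P$. The vectors
$v_1=\partial_\xi\mathbf x$ and $v_2=\partial_\eta\mathbf x$, evaluated
at $P$, are linear forms on~$\PP^\vee$. Up to sign, their nonzero
coefficients are among the $3\times3$ minors of $(\mathbf x,v_1,v_2)$.
These minors come from global sections of $K_{\Xt}+3H$, so the pair
$(v_1,v_2)$ has height at most $(e-1)d$. Let $y\in K$ be the derivative
$d\eta/d\xi$ along~$C$. It is a ratio of two sections of $K_C+2\calL$, so
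$\hgt y\le\kappa$.

A point of $H_P$ is a hyperplane of $\PP$ through~$P$. It is tangent to
$C$ at $P$ exactly when $v_1+yv_2$ vanishes on it. The hyperplanes $z_n$
and $z_0$ meet $C$ at $P$ with multiplicities $a_0=Q$ and $a_n=1$. So
$v_1+yv_2$ vanishes at $z_n$ and not at~$z_0$. In particular $v_1$ and
$v_2$ do not both vanish on~$T$. Since $\hgt z_n=Qd>2\Delta^2d$, they do
not both vanish at $z_n$, by~(i). Hence
\[
\varphi=-v_1/v_2
\]
is a nonconstant function on $T$, and $\varphi(z_n)=y$.

Let $\varphi'$ be a ratio of two general linear forms over~$k$. Its
degree on $T$ is $\deg T$, and $\hgt\varphi'(z_n)=Qd$. Apply
Lemma~\ref{L:heights} to the relation between $\varphi$ and~$\varphi'$.
Here $b/a=\deg\varphi/\deg T$, and $a\tau\le3\Delta^3d=o(Qd)$ by~(ii). We
obtain
\[
\kappa\ge\hgt y\ge(1-o(1))\,\frac{\deg\varphi}{e}\,Qd.
\]
Comparison with~\eqref{EQ:kappa} shows that $\deg\varphi=1$.
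\end{proof}

\begin{proof}[Part \textup{3:} the middle coefficients vanish]
Write $\nu_m=\#C(\FF_{q^m})$. Suppose that $a_i>0$ for some $i$ with
$0<i<n$. We claim that then
\begin{equation}
\label{EQ:many}
q^{i-n/2}\,\nu_{n-i}\ge(2-o(1))\,g\,a_i.
\end{equation}
Both $a_i$ and $a_{n-i}$ lie in $[1,\Delta]$, so \eqref{EQ:FE} gives
$q^{|i-n/2|}\le\Delta$. In particular $\hgt z_i\le\Delta d$.

Let $\varpi\colon\PP^\vee\dashrightarrow\PP^2$ be a general projection
over~$k$. It is birational on $T$ and unramified on $C'$, and its center
misses the surface swept out by the lines joining $z_i$ and~$z_n$. Let
$G$ be the equation of $\varpi(T)$, and let $\mu$ be its multiplicity at
$\varpi z_i$. The restriction of $G$ to $C'$ vanishes at $z_i$ to order
at least~$a_i$. So if $\mu<a_i$, the tangent line to the branch of
$\varpi(C')$ at $z_i$ is a component of the tangent cone of~$G$. This
line has height $q^{i-n/2}\kappa$, because $\varpi$ is unramified
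on~$C'$. The coefficients of the tangent cone are Hasse derivatives of
$G$ at $\varpi z_i$, so by (iii) the cone has height at most
$ed+e\hgt z_i$. We would get $\kappa\le ed(\Delta+1)=o(g)$, which is
absurd. Hence $\mu\ge a_i$.

Let $\varphi''(z)$ be the ratio of two general $k$-linear combinations of
the coordinates of the cross product $\varpi z_i\times\varpi z$. This is
the projection from $\varpi z_i$, so its degree on $T$ is
$\deg T-\mu\le e-a_i$. By part~2 and (ii), it is a rational function of
$\varphi$ of degree at most $e-a_i$ and of height at most $3\Delta^2d$.
With \eqref{EQ:sizes} and~\eqref{EQ:kappa}, this gives
\[
\hgt\varphi''(z_n)\le(e-a_i)\kappa+3\Delta^2d\le Qd-a_i\kappa+o(g).
\]
On the other hand,
\[
\hgt\varphi''(z_n)=\hgt(\varpi z_i\times\varpi z_n)=\hgt z_i+Qd-I,
\]
where $I$ is the normalized length of the scheme on which $\varpi z_i$
and $\varpi z_n$ agree. By the choice of $\varpi$, this is the scheme on
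which $z_i$ and $z_n$ agree as maps to~$C'$. The points $\sigma^{i-n}P$
and $P$ agree on a scheme of normalized length $q^{i-n}\nu_{n-i}$, and
$\beta$ multiplies this length by~$Q$. So $I=q^{i-n/2}\nu_{n-i}$, and
\eqref{EQ:many} follows.

By symmetry we may assume that $i\ge n/2$. Let $F'$ be the Verschiebung
of~$J$. Then $\Tr(F^iF'^i)=2gq^i$, while
$\Tr(F^jF'^i)=q^i+q^j-q^{\min(i,j)}\nu_{|i-j|}$ for $j\ne i$. The
equation $\Tr(h(F)F'^i)=0$ therefore gives
\[
q^i\nu_{n-i}+Q\nu_i\le2ga_iq^i+\sum_ja_j(q^i+q^j)\le q^i(2ga_i+2d),
\]
where we used $h(q)=Qd$. The right side is $(2+o(1))ga_iq^i$. Applying
\eqref{EQ:many} to both $i$ and $n-i$, we find that the left side is at
least
\begin{align*}
(2-o(1))\,g\,(Qa_i+q^ia_{n-i})
&=(2-o(1))\,ga_iq^i\,(q^{n/2-i}+q^{i-n/2})\\
&\ge(4-o(1))\,ga_iq^i.
\end{align*}
This is a contradiction when $c$ is large. Hence $h=x^n+Q$.
\end{proof}

We turn to the corollaries, for which we take $c\ge3$ and $c'\ge30$.

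\begin{proof}[Proof of Corollary~\textup{\ref{C:angles}}]
We have $n\le2s$. So if $g>c\,q^{5s/3}$, Theorem~\ref{T:main} shows that
$S_n\subseteq S$, that $q^n$ is a square, and that the curve is maximal
over~$\FF_{q^n}$. Then $n\le m$, and Ihara's bound for maximal
curves~\cite{ihara} gives $g\le(q^n-q^{n/2})/2$. The second number in the
corollary is the genus of $H_{q^{m/2}}$ if $m>0$, and of $\PP^1$ if
$m=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{C:varieties}}]
Again $n\le2s$, and a curve that becomes maximal over an extension field
is supersingular.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{C:Hermitian}}]
By Theorem~\ref{T:main} the curve is maximal over $\FF_{Q^2}$, so
$3Q^{5/3}<g<Q^2/2$. Hence $Q>125$, and the theorem of Ma and Wang quoted
in the introduction applies.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{C:ss}}]
Theorem~\ref{T:shape} applies, since $Q\le q^s$. The roots of $h$ are
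$\sqrt q$ times roots of unity, so $a_iq^{(i-n)/2}$ is an algebraic
integer. By~\eqref{EQ:FE} its square is $a_ia_{n-i}/Q$. For $0<i<n$ this
rational integer is at most $9Q^3/g^2<1$, so $a_i=0$.
\end{proof}

\begin{remark}
\label{R:GK}
Let $s$ be a multiple of $3$ with $a=q^{s/3}>2$. The curve
\[
y^a+y=x^{a+1},\qquad z^{a^2-a+1}=x^{a^2}-x
\]
of Giulietti and Korchm\'aros~\cite{GK} is defined over $\FF_q$ and is
maximal over $\FF_{q^{2s}}$, so it has at most $s$ nonnegative angles.
Its genus is $(q^{5s/3}-2q^s+q^{2s/3})/2$, and it is not covered by
$H_{q^s}$ over~$\FF_{q^{2s}}$. Nor can it satisfy the conclusion of
Corollary~\ref{C:Hermitian} with $n<2s$: then $x^n+q^{n/2}$ would divide
$x^{2s}+q^s$, so $n\le2s/3$, contradicting Ihara's bound. Thus, for every
$q$, Corollary~\ref{C:Hermitian} fails if $c$ is replaced by any number
less than~$1/2$.
\end{remark}

\begin{remark}
\label{R:Suzuki}
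Let $q=2q_0^2$, with $q_0$ a power of~$2$. The Suzuki curve
$y^q+y=x^{q_0}(x^q+x)$ over $\FF_q$ has genus $q_0(q-1)$ and
$h=x^2+2q_0x+q$; see~\cite{FT}. It is supersingular, with $s=1$, and its
genus is asymptotic to $q^{3/2}/\sqrt2$. So the exponent in
Corollary~\ref{C:ss} is sharp, and the best exponent of $Q$ in
Theorem~\ref{T:main} lies between $3/2$ and~$5/3$. By
Theorem~\ref{T:shape}, any example showing that it exceeds $3/2$ would
have small nonnegative middle coefficients, as $x^2+x+q$ does.
\end{remark}

\begin{remark}
\label{R:LP}
A curve with Weil polynomial $(x^2+x+q)^g$ would have
\[
\nu_1=q+1+g,\qquad\nu_2=q^2+1+g(2q-1),\qquad\nu_3=q^3+1-g(3q-1),
\]
and $\nu_m>q^m-2gq^{m/2}$ for all~$m$. These numbers are all positive
when $g\le q^2/4$. So even for powers of an ordinary elliptic curve, the
nonnegativity of point counts cannot yield Corollary~\ref{C:varieties}.
\end{remark}

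\end{document}
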